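\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\w}{\mathbf w}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that generically globally rigid graphs have
generic universally rigid frameworks}
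\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Gortler and Theran proved that a graph which is generically
globally rigid in $\RR^d$ has an open set of infinitesimally rigid, super
stable frameworks in $\RR^d$. We give a short, self-contained proof.

We take an equilibrium stress matrix of rank $n-d-1$, add $t$ to its
non-zero eigenvalues, and repair the result by solving linear equations.
The framework moves along a rational curve, so it is infinitesimally rigid
for all but finitely many $t$, and the stress is positive semidefinite when
$t$ is large. We also give a short proof that the initial stress exists.
\end{abstract}

\section{Introduction}

This paper gives an elementary route from the global rigidity of a graph to
the universal rigidity of one of its generic frameworks.

A \defn{framework} $(G,\p)$ in $\RR^d$ places the $n$ vertices of a graph
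$G$ at points $\p_1,\dots,\p_n$ of $\RR^d$. It is \defn{globally rigid} if
its edge lengths determine it up to congruence among the frameworks of $G$
in $\RR^d$, and \defn{universally rigid} if they do so among frameworks in
all dimensions. It is \defn{generic} if its coordinates are algebraically
independent over $\QQ$. When all the generic frameworks of $G$ in $\RR^d$
are globally rigid, $G$ is called \defn{generically globally rigid} in
$\RR^d$.

Gortler and Thurston \cite{GT} asked whether such a graph always has a
generic framework that is universally rigid. The cases $d\le2$ are covered
by \cite{JS,Jacobs}, and Connelly, Gortler and Theran \cite{CGT20} gave a
positive answer in every dimension. Their proof starts from Hendrickson's
connectivity condition \cite{Hen}, the theorems of Lov\'asz, Saks and
Schrijver on orthogonal representations \cite{LSS}, and Alfakih's
construction of positive semidefinite (PSD) stresses \cite{Alf17}. It finds
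the dimension of this family of stresses, and then stratifies the
infinitesimally flexible frameworks to show that they cannot account for
the whole family.

The simplest earlier proof that we know, and the closest to ours, is a
second one by the same authors \cite{CGT23}. It keeps the results of
\cite{Hen,LSS,Alf17} and the dimension count of \cite{CGT20}, extends the
construction to the complex numbers, and deduces that the real variety of
general position stresses is irreducible, with a PSD part of full
dimension. This is combined with the theorem of Gortler, Healy and Thurston
\cite{GHT} that a generic globally rigid framework has an equilibrium
stress matrix of rank $n-d-1$, possibly indefinite.

Our approach also starts from an indefinite stress, but needs no
information about the variety of stresses. In Section~\ref{sec:psd} we
write down one real rational curve that leads from the given stress to a
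PSD one. The formula borrows the vertex-by-vertex orthogonalization of
\cite{LSS} and the rescaling of \cite{Alf17}, but none of the theorems of
those papers: each non-degeneracy condition that we need holds at $t=0$,
and therefore for all but finitely many $t$. This half page of linear
algebra replaces connectivity, the existence and irreducibility theorems
for orthogonal representations, the dimension counts and the passage
through complex varieties.

One could quote \cite{GHT} for the initial stress. So that no difficulty is
left in a citation, we prove its existence in Section~\ref{sec:exist}, by a
shortened form of the argument of \cite{GHT}. Beyond linear algebra and
calculus, the whole proof uses only the Tarski--Seidenberg theorem, Sard's
theorem, and the fact that a compact $1$-manifold without boundary is a
finite union of circles.

\section{Background}

Fix $d\ge1$ and a graph $G$ with $m$ edges on the vertices $1,\dots,n$. As
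in \cite{CGT20}, we assume $n\ge d+2$. Put $D:=n-d-1\ge 1$, and write
$\one$ for the all-ones vector in $\RR^n$.

\subsection{Rigidity of Frameworks}

We regard a configuration $\p$ as the $n\times d$ matrix with rows
$\p_i^\top$, and give matrices the entrywise inner product. We call $\p$
\defn{spanning} if its affine span is $\RR^d$, and in \defn{general
position} if any $d+1$ of its points are affinely independent.

Let $\ell(\p)\in\RR^m$ be the vector of squared edge lengths. The
\defn{rigidity matrix} $R(\p)$ is the linear map
\[
 R(\p)\q:=\bigl((\p_i-\p_j)\cdot(\q_i-\q_j)\bigr)_{\{i,j\}\in E(G)} .
\]
Thus $\ell(\p)=R(\p)\p$, and the derivative of $\ell$ at $\p$ is $2R(\p)$.
The kernel of $R(\p)$ contains the \defn{trivial flexes} $\p S+\one b^\top$,
where $S$ is skew-symmetric and $b\in\RR^d$. For spanning $\p$ these form a
space of dimension $\binom{d+1}2$. The framework is \defn{infinitesimally
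rigid} if $\p$ is spanning and the kernel contains nothing else, so that
$R(\p)$ has the largest possible rank, $nd-\binom{d+1}2$.

A \defn{stress matrix} is a symmetric $n\times n$ matrix $\Omega$ such that
$\Omega\one=0$, and $\Omega_{ij}=0$ whenever $i\neq j$ are non-adjacent.
Stress matrices correspond bijectively to vectors $\omega\in\RR^m$ through
$\omega_{ij}=-\Omega_{ij}$, and
\begin{equation}\label{eq:adjoint}
 \omega\cdot R(\p)\q=\iprod{\Omega\p}{\q}.
\end{equation}
If $\Omega\p=0$, then $\Omega$ is an \defn{equilibrium} stress matrix of
$(G,\p)$. For spanning $\p$, such a matrix has rank at most $D$.

A spanning framework is \defn{super stable} if it has a PSD equilibrium
stress matrix of rank $D$ and its edge directions lie on no \defn{conic at
infinity}. The latter means that no non-zero symmetric $d\times d$ matrix
$Q$ satisfies $(\p_i-\p_j)^\top Q(\p_i-\p_j)=0$ on every edge.

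We will twice need to correct a stress that is almost in equilibrium.

\begin{lemma}\label{lem:near}
Let $(G,\p)$ be infinitesimally rigid. There is a constant $C$ such that,
for all $\q$ near $\p$, the framework $(G,\q)$ is infinitesimally rigid, and
every stress matrix $\Psi$ is within distance $C\|\Psi\q\|$ of an
equilibrium stress matrix of $(G,\q)$.
\end{lemma}
\begin{proof}
Ranks cannot drop under small perturbations. So, near $\p$, the
configuration $\q$ is spanning and $R(\q)$ has rank exactly
$N:=nd-\binom{d+1}2$. By \eqref{eq:adjoint}, the linear map
$\Psi\mapsto\Psi\q$ on stress matrices also has rank $N$. Its $N$th
singular value is continuous in $\q$, hence bounded below by some $1/C>0$
near $\p$. Now project $\Psi$ orthogonally onto the kernel of this map.
\end{proof}

\subsection{Rigidity of Graphs}

Generic global rigidity enters the proof only through the following
standard observation.

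\begin{definition}
Let $U$ be the interior of the set of general position configurations $\p$
for which $(G,\p)$ is both infinitesimally rigid and globally rigid.
\end{definition}

\begin{lemma}\label{lem:U}
If $G$ is generically globally rigid in $\RR^d$, then $G$ is connected and
$U$ is non-empty.
\end{lemma}
\begin{proof}
If $G$ were disconnected, we could translate one component of any
framework without changing the edge lengths.

Let $\p$ be generic, and hence in general position. Global rigidity is a
first-order condition with rational coefficients. By the Tarski--Seidenberg
theorem \cite[Chapter~2]{BPR}, it is therefore decided by the signs of
finitely many non-zero polynomials over $\QQ$. None of them vanishes at
$\p$, so global rigidity holds on a neighborhood of $\p$.

For infinitesimal rigidity we argue as in \cite{AR}. The rank of the
rigidity matrix is maximal at the generic $\p$, so it is constant nearby.
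The fiber of $\ell$ through $\p$ is then locally a manifold of dimension
$\dim\ker R(\p)$. This fiber is the congruence class of $\p$, which has
dimension $\binom{d+1}2$, so $(G,\p)$ is infinitesimally rigid. This
property and general position are open, so $\p\in U$.
\end{proof}

We can now state the main theorem of \cite{CGT20}.

\begin{theorem}[Connelly, Gortler and Theran]\label{thm:main}
Let $G$ be generically globally rigid in $\RR^d$. Then some framework
$(G,\p)$ in $\RR^d$ is infinitesimally rigid and super stable. All
frameworks sufficiently close to $(G,\p)$ have both properties as well, and
some of them are generic.
\end{theorem}

Super stable frameworks are universally rigid \cite{Con82}, which is how
Theorem~\ref{thm:main} answers the question of Gortler and Thurston.

\section{PSD stresses from indefinite ones}\label{sec:psd}

\subsection{Rational curves}

\begin{definition}
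A \defn{rational curve through} a real matrix or vector $X$ is a matrix
$X(t)$ of real rational functions of one variable, with no pole at $0$, such
that $X(0)=X$.
\end{definition}

A minor of $X(t)$ that is non-zero at $0$ has finitely many zeros and
poles. Hence
\begin{equation}\label{eq:rank}
 \rank X(t)\ge\rank X(0)\qquad\text{for all but finitely many }t .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $M(t)$ be a rational curve through a matrix $M$ with linearly
independent rows, and suppose that $MX=0$. Then there is a rational curve
$X(t)$ through $X$ with $M(t)X(t)=0$.
\end{lemma}
\begin{proof}
Since $MM^\top$ is invertible, we may take
$X(t):=X-M(t)^\top\bigl(M(t)M(t)^\top\bigr)^{-1}M(t)X$. If $M$ has no rows,
take $X(t):=X$.
\end{proof}

\subsection{Shifting the eigenvalues}

\begin{proposition}\label{prop:psd}
Let $(G,\p)$ be infinitesimally rigid and in general position, with an
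equilibrium stress matrix $\Omega$ of rank $D$. Then there is a rational
curve $\p(t)$ through $\p$ such that, for all large $t$, the framework
$(G,\p(t))$ is infinitesimally rigid and has a PSD equilibrium stress
matrix of rank $D$.
\end{proposition}
\begin{proof}
By the spectral theorem, $\Omega=ZAZ^\top$, where $A$ is an invertible
diagonal $D\times D$ matrix and $Z$ is an $n\times D$ matrix of rank $D$.
Let $\z_1^\top,\dots,\z_n^\top$ be the rows of $Z$. Since $ZA$ is
injective, $Z^\top\one=0$ and $Z^\top\p=0$.

Any $D$ of the $\z_i$ form a basis of $\RR^D$. Indeed, if $c\ne0$ were
orthogonal to $D$ of them, then $Zc$ would be a non-zero affine dependence
among the remaining $d+1$ points of $\p$. In particular $A\z_i\neq0$. This
vector is orthogonal to $\z_j$ for each non-neighbor $j\neq i$ of $i$. So
$i$ has fewer than $D$ non-neighbors, and their vectors $\z_j$ are linearly
independent.

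We now replace $A$ by $A+tI$ and restore the zeros on the non-edges. For
$i=1,\dots,n$ in turn, choose a rational curve $\z_i(t)$ through $\z_i$
such that
\begin{equation}\label{eq:orth}
 \z_j(t)^\top(A+tI)\,\z_i(t)=0
 \qquad\text{for all non-neighbors $j<i$ of $i$.}
\end{equation}
Lemma~\ref{lem:kernel} allows this, because at $t=0$ the rows $\z_j^\top A$
of this system are independent and annihilate $\z_i$. Let $Z(t)$ have rows
$\z_i(t)^\top$.

Next we restore equilibrium. Applying Lemma~\ref{lem:kernel} to
$Z(t)^\top$ gives rational curves $\alpha(t)$ through $\one$ and $\y(t)$
through $\p$ with $Z(t)^\top\alpha(t)=0$ and $Z(t)^\top\y(t)=0$. Put
$\Delta(t):=\diag\alpha(t)$ and
\[
 \p(t):=\Delta(t)^{-1}\y(t),\qquad
 \Omega(t):=\Delta(t)Z(t)\,(A+tI)\,Z(t)^\top\Delta(t).
\]
As $\Delta(0)=I$, these are rational curves through $\p$ and $\Omega$. The
matrix $\Omega(t)$ is symmetric, vanishes on the non-edges by
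\eqref{eq:orth}, and annihilates $\one$ and $\p(t)$. So it is an
equilibrium stress matrix of $(G,\p(t))$, of rank at most $D$.

Let $t$ be large. Applying \eqref{eq:rank} to $\Omega(t)$, to
$(\one\;\;\p(t))$ and to $R(\p(t))$ shows that $\Omega(t)$ has rank $D$,
that $\p(t)$ is spanning, and that $(G,\p(t))$ is infinitesimally rigid.
Finally $A+tI$ is positive definite, so $\Omega(t)$ is PSD.
\end{proof}

\begin{remark}
The matrix $Z$ is a Gale matrix of $\p$, and factoring stresses through it
goes back to Alfakih \cite{Alf10}. Step \eqref{eq:orth} is the procedure of
\cite{LSS}, run with a bilinear form that varies with $t$, and $\Delta(t)$
is the rescaling of \cite{Alf17}.
\end{remark}

\section{Example: the $4$-cycle in $\RR^1$}

This section is only an illustration. Let $G$ be the cycle $1234$ and let
$\p=(1,-1,2,0)^\top$. It has the indefinite equilibrium stress matrix
$ZAZ^\top$, where
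\[
 A=\diag(3,-1),\qquad
 \z_1=(1,0),\quad \z_2=(1,2),\quad \z_3=(0,1),\quad \z_4=(-2,-3).
\]
To solve \eqref{eq:orth} it is enough to move the last vector, by setting
$\z_4(t)=(2t-2,\,-t-3)$. We can then take
$\alpha(t)=(1-2t,\,1,\,1+t,\,1)^\top$ and $\y(t)=\p$, which gives
\[
 \p(t)=\Bigl(\frac1{1-2t},\;-1,\;\frac2{1+t},\;0\Bigr)^{\!\top}.
\]
Vertex $1$ passes through infinity at $t=1/2$, and through vertex $2$ at
$t=1$. For $t>1$ the matrix $A+tI$ is positive definite and the vertices
lie in the order $2,1,4,3$. This is the familiar universally rigid cycle,
with the edge $\{2,3\}$ as long as the other three together.

\section{Stresses from global rigidity}\label{sec:exist}

It remains to find a starting point for Proposition~\ref{prop:psd}. Its
existence is due to Gortler, Healy and Thurston \cite{GHT}, and we follow
their plan with two shortcuts. Their use of the theorem that generic
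contact loci are flat is replaced by a first-order perturbation. Their
mod-two degree for singular spaces is replaced by a look at the preimage of
one line, in the spirit of Hendrickson's argument for redundant rigidity
\cite{Hen}.

Throughout this section, $G$ is generically globally rigid in $\RR^d$. By
Lemma~\ref{lem:U}, we can choose $\p\in U$ and an equilibrium stress matrix
$\Omega$ of $(G,\p)$ so that \emph{the rank of $\Omega$ is largest among all
such pairs}. The set $U$ is translation invariant, so we may assume that
$\p$ is \defn{centered}, meaning $\one^\top\p=0$.

\begin{definition}
Let $K:=\ker\Omega\cap\one^\perp$ and $k:=\dim K$. Let $K^d$ be the space of
configurations whose columns all lie in $K$, and let
$L:=R(\p)K^d\subseteq\RR^m$.
\end{definition}

We have $\p\in K^d$, so $k\ge d$. Since $\rank\Omega=n-1-k$, our goal is
$k=d$. By infinitesimal rigidity, the kernel of $R(\p)$ on $K^d$ consists
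of the flexes $\p S$ with $S$ skew-symmetric. Hence
\begin{equation}\label{eq:dimL}
 \dim L=kd-\binom d2 .
\end{equation}

\subsection{The squared edge lengths of kernel frameworks lie in $L$}

\begin{lemma}\label{lem:flat}
We have $\ell(K^d)\subseteq L$.
\end{lemma}
\begin{proof}
Let $\psi\in\RR^m$ be orthogonal to $L$, and let $\Psi$ be its stress
matrix. We must show that $\psi$ is orthogonal to $\ell(K^d)$.

By \eqref{eq:adjoint}, the columns of $\Psi\p$ are orthogonal to $K$. They
are also orthogonal to $\one$, so they lie in
$(\ker\Omega)^\perp=\im\Omega$. Choose $\w$ with $\Psi\p+\Omega\w=0$. Then
\[
 (\Omega+s\Psi)(\p+s\w)=s^2\,\Psi\w .
\]
By Lemma~\ref{lem:near}, for small $s$ the framework $(G,\p+s\w)$ has an
equilibrium stress matrix $\Omega_s=\Omega+s\Psi+O(s^2)$. With respect to
the orthogonal splitting $\RR^n=\im\Omega\oplus\ker\Omega$,
\[
 \Omega_s=\begin{pmatrix}\Omega_{11}+O(s)&O(s)\\
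                          O(s)&s\Psi_{22}+O(s^2)\end{pmatrix},
\]
where $\Omega_{11}$ is invertible (or empty, if $\Omega=0$). Since
$\p+s\w\in U$ for small $s$, our choice of $\Omega$ gives
$\rank\Omega_s\le\rank\Omega$. So the Schur complement of the upper left
block is zero. That complement is $s\Psi_{22}+O(s^2)$, and therefore
$\Psi_{22}=0$. For $\q\in K^d$ we conclude that
$\psi\cdot\ell(\q)=\iprod{\Psi\q}{\q}=0$.
\end{proof}

\subsection{A large kernel contradicts global rigidity}

We pass from configurations to their Gram matrices. For $0\le r\le d$, let
$P_r$ be the set of PSD $n\times n$ matrices of rank $r$ with image in $K$.
In a suitable basis of $K$, the elements of $P_r$ near a given one are the
matrices
$\left(\begin{smallmatrix}B&F\\F^\top&F^\top B^{-1}F\end{smallmatrix}\right)$
with $B$ positive definite of size $r$. So $P_r$ is a smooth submanifold of
the space of matrices, and
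\begin{equation}\label{eq:dimP}
 \dim P_r=kr-\binom r2=k+(k-1)+\dots+(k-r+1).
\end{equation}
The union $P:=P_0\cup\dots\cup P_d$ is closed, and it equals
$\{\q\q^\top:\q\in K^d\}$. The linear map
\[
 \lambda(X):=(X_{ii}+X_{jj}-2X_{ij})_{\{i,j\}\in E(G)}
\]
satisfies $\lambda(\q\q^\top)=\ell(\q)$. By Lemma~\ref{lem:flat}, it sends
$P$ into $L$.

\begin{proposition}\label{prop:exist}
We have $k=d$, and so $\Omega$ has rank $D$.
\end{proposition}
\begin{proof}
By the definition of $L$, the derivative of $\ell:K^d\to L$ at $\p$ is
surjective. So $\ell(U\cap K^d)$ contains a non-empty open subset $W$ of
$L$. The frameworks in $U$ are globally rigid, and congruent centered
configurations have the same Gram matrix. Hence
\begin{equation}\label{eq:once}
 \text{every point of $W$ has exactly one preimage in $P$ under $\lambda$.}
\end{equation}

Suppose that $k>d$. By \eqref{eq:dimL} and \eqref{eq:dimP}, we have
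$\dim P_d=\dim L$, and $\dim P_r\le\dim L-2$ for $r<d$. In particular
$\dim L\ge2$, so $L$ contains a vector $v\ne0$ whose coordinates sum to
zero. Let $\pi:L\to L/\RR v$ be the quotient map. Since $\pi(W)$ is open,
Sard's theorem \cite[\S\S2--3]{Milnor} gives a point $x\in W$ such that
$\pi(x)$ is a regular value of $\pi\circ\lambda$ on every $P_r$. Put
\[
 \Lambda:=x+\RR v,\qquad \Gamma:=P\cap\lambda^{-1}(\Lambda).
\]
For $r<d$ we have $\dim P_r<\dim(L/\RR v)$, so a regular value is not
attained on $P_r$. Thus $\Gamma$ lies in $P_d$, and it is a $1$-manifold
without boundary.

The set $\Gamma$ is closed. It is also bounded, because the sum of the
squared edge lengths is constant on it, $G$ is connected, and the
configurations in $K^d$ are centered. So $\Gamma$ is a finite union of
circles \cite[Appendix]{Milnor}.

A continuous map from a circle to a line takes each value strictly between
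its minimum and its maximum at least twice. Hence only finitely many points
of $\Lambda$ have exactly one preimage in $P$. But $W\cap\Lambda$ contains
an interval around $x$, which contradicts \eqref{eq:once}.
\end{proof}

\subsection{Putting the two steps together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exist}, some framework in $U$ has an equilibrium
stress matrix of rank $D$. It is infinitesimally rigid and in general
position, so Proposition~\ref{prop:psd} yields an infinitesimally rigid
framework $(G,\p^*)$ with a PSD equilibrium stress matrix $\Omega^*$ of rank
$D$.

The rest is standard (compare \cite{CGT20,CGT23}). Let $\q$ be equal or
sufficiently close to $\p^*$. By Lemma~\ref{lem:near}, $(G,\q)$ is
infinitesimally rigid and has an equilibrium stress matrix within distance
$C\|\Omega^*(\q-\p^*)\|$ of $\Omega^*$. This matrix has at least $D$
positive eigenvalues by continuity, and its rank is at most $D$. So it is
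PSD of rank $D$.

Suppose that $Q$ is symmetric and $(\q_i-\q_j)^\top Q(\q_i-\q_j)=0$ on every
edge. Then $\q Q\in\ker R(\q)$, so $\q Q=\q S+\one b^\top$ with $S$
skew-symmetric. As $\q$ is spanning, $Q=S$, and hence $Q=0$.

Thus all the frameworks in a neighborhood of $(G,\p^*)$ are infinitesimally
rigid and super stable. The non-generic configurations lie in countably
many algebraic hypersurfaces, so this neighborhood contains a generic one.
\end{proof}

\begin{remark}
The longer arguments of \cite{CGT20,CGT23} also describe the general
position stresses of every $(d+1)$-connected graph, including graphs that
are not generically globally rigid. Our proof does not recover those
further results.
\end{remark}

\end{document}
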